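\documentclass[11pt]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[numbers]{natbib}

\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Prop}[Theorem]{Proposition}
\newtheorem{Def}[Theorem]{Definition}
\newtheorem{Rem}[Theorem]{Remark}

\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\eps}{\varepsilon}
\newcommand{\mptd}{\mathcal{P}(\mathbb{T}^d)}

\title{Equilibria of Mean Field Games with observed payments}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
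\begin{abstract}
We study Bertucci's mean field game in which the players do not know their distribution and only observe the costs it generates. For every prior and every $\eps>0$, we prove that the game has an $\eps$-equilibrium with public lotteries. This extends to arbitrary Borel public signals and to privately informed players. The result is sharp even for smooth, strictly monotone costs: there may be no exact equilibrium, and there may be no $\eps$-equilibrium without lotteries. Equilibrium values need not be unique either. Exact equilibria do exist for analytic data whose running cost determines the terminal cost. Finally, with any amount of common noise, one generic moment reveals the whole distribution, and the game reduces to the one with complete information.
\end{abstract}
\maketitle
\tableofcontents

\section*{Introduction}
This paper deals with Mean Field Games (MFGs) in which the players have to infer their distribution from the costs that it generates. The model is due to Bertucci \citep{bertucci}. The initial distribution $m_0$ is drawn from a prior, and at time $t$ everybody observes the cost function $f(m_t)$, called the payments, but not $m_t$ itself. We ask whether this game has an equilibrium, whether monotonicity makes it unique, and when the lack of information matters.

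The classical theory \citep{ll,cdll} assumes that the distribution is known. In macroeconomic models such as \citep{ks}, the costs depend on it through a few prices, and it is questionable whether agents keep track of more than these prices \citep{mr}. For the game with observed payments, \citep{bertucci} formally derives a master equation on beliefs, proves partial uniqueness results for it, and leaves the existence of a value open. The obstacle is that information depends discontinuously on strategies. Two distributions which give the same payments under one drift may be told apart under an arbitrarily close one. We work with the game rather than with the master equation, and we prove the following.

\begin{enumerate}
\item For every prior and every $\eps>0$, there is an $\eps$-equilibrium which uses finitely many public lotteries (Theorem \ref{thm:main}). Neither monotonicity nor noise in the observation is needed. The same holds for any Borel public signal, with hidden aggregate shocks and absolutely continuous private information (Theorem \ref{thm:general}).
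\item Neither $\eps$ nor the lotteries can be removed, and equilibrium values need not be unique, even for smooth, strictly monotone costs and a prior with two atoms (Theorem \ref{thm:counter}). In general, therefore, the game has no value function on beliefs.
\item For analytic data whose running cost determines the terminal cost, every prior has an exact equilibrium without lotteries, with an explicit value (Theorem \ref{thm:analytic}).
\item With a common noise of any positive intensity, one generic moment of $m_t$ reveals $m_t$, whatever the strategies. The equilibria are then exactly those of the game with complete information (Theorem \ref{thm:noise}).
\end{enumerate}

Other MFGs with incomplete information have been solved when what is observed is not a function of the population. This covers private Gaussian signals \citep{sz}, the disclosures of a major player \citep{bcr} and purchased information \citep{df}. Large repeated games with an unknown state and public signals are studied in \citep{kalai}. Two works are closer to ours. In \citep{cffl}, traders learn from an equilibrium price, and weak equilibria are obtained for a projected form of the market clearing condition. In \citep{wibault}, discrete time MFGs with a public observation of the population are formulated and treated numerically. To our knowledge, no general existence result and no counterexample were available for the game of \citep{bertucci}.

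Several of our ideas have a history. In static markets, the discontinuity of information is known to destroy rational expectations equilibria \citep{kreps,jr}, and full revelation is known to restore them generically \citep{radner}. Convexifying a discontinuity goes back to \citep{simonzame}, and doing so through public lotteries to \citep{hrr}. The difficulty here is that the players see a lottery before they act, so that its outcome changes their best response. We show that this effect is small on average, using the bound on the variation of a martingale familiar from \citep{am}. The proof of analyticity in time adapts the parameter trick of \citep{angenent} to a forward-backward system. The iteration of covariations in the last theorem is in the spirit of the probabilistic proof of H\"ormander's theorem \citep{norris}.

Section \ref{sec:model} presents the game and computes best responses. Section \ref{sec:general} proves the general existence results. Section \ref{sec:monotone} contains the counterexamples, and Section \ref{sec:reveal} treats analytic data and common noise.

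\section{The MFG model and its equilibria}\label{sec:model}
\subsection{Presentation of the model}
Let $\T^d=\R^d/2\pi\mathbb Z^d$ and $\sigma,T>0$. A player who starts from $x$ and uses the control $\alpha$ has the state
\be\label{sde}
dX_t=\alpha_tdt+\sqrt{2\sigma}\,dW_t,\qquad X_0=x.
\ee
Against a random flow of distributions $(m_t)_{t\in[0,T]}$, she pays
$$
J(x,\alpha)=\E\left[\int_0^T\big(L(X_t,\alpha_t)+f(m_t)(X_t)\big)dt+U_0(m_T)(X_T)\right].
$$
For a bounded measurable feedback $\alpha_t=b_t(X_t)$, equation \eqref{sde} has a unique strong solution \citep{ver}. We write $J(x,b)$ for its cost, and $K^b_tm$ for the law of $X_t$ when $X_0$ has law $m$. When $b$ is random, $K^b_t$ is defined for each realization of $b$. The prior $\mu_0$ is a probability measure on $\mptd$.

\begin{Def}
A profile consists of the following objects, defined on some probability space: a random measure $m_0$ of law $\mu_0$, a filtration $(\RR_t)$ independent of $m_0$, and a bounded random drift $b$. With $m_t=K^b_tm_0$, the drift must be progressively measurable for the completion of
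\be\label{filtration}
\G_t=\RR_t\vee\sigma\big(f(m_s),\,s\le t\big).
\ee
The profile is pure if $(\RR_t)$ is trivial and $b$ is a function of $m_0$.
\end{Def}

The filtration $(\RR_t)$ carries the public lotteries. The Brownian motion $W$ is independent of the profile. A control is admissible if it is bounded and progressively measurable for the completion of $\G_t\vee\sigma(W_s,s\le t)$.

\begin{Def}
A profile is an $\eps$-equilibrium if $J(x,b)\le J(x,\alpha)+\eps$ for every $x$ and every admissible $\alpha$. It is an equilibrium if this holds with $\eps=0$. Its value is the function $x\mapsto\inf_\alpha J(x,\alpha)$.
\end{Def}

The belief considered in \citep{bertucci} is the law of $m_t$ given $\G_t$. It lies in the set $\mathcal A$ of probability measures on $\mptd$ under which $f$ is almost surely constant. As in \citep{bertucci}, a player draws no inference from her own initial position. Section \ref{sec:private} removes this convention.

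\subsection{Assumptions and notation}
We keep the standing assumptions of \citep{bertucci}.
\begin{itemize}
\item The Hamiltonian $H$ is smooth and convex in $p$, with $|D_pH|\le R$ for some constant $R$. The Lagrangian is $L(x,a)=\sup_p\{-a\cdot p-H(x,p)\}$.
\item For some $\kappa>0$, the maps $f$ and $U_0$ are continuous from $\mptd$, with the weak topology, to $\C^{\kappa}(\T^d)$ and $\C^{2,\kappa}(\T^d)$ respectively.
\end{itemize}
We write $\langle\psi,m\rangle=\int\psi\,dm$. The map $f$ is monotone if $\langle f(m)-f(m'),m-m'\rangle\ge0$ for all $m,m'$. Following \citep{bertucci}, it is strictly monotone if, in addition, equality implies $f(m)=f(m')$. We set
$$
\Lambda(x,a,p)=L(x,a)+a\cdot p+H(x,p).
$$
This quantity is non-negative, and it vanishes if and only if $a=-D_pH(x,p)$. Moreover,
\be\label{gap}
\Lambda(x,-D_pH(x,q),p)=H(x,p)-H(x,q)-D_pH(x,q)\cdot(p-q)\le2R|p-q|.
\ee
The heat semigroup $P_t=e^{\sigma t\Delta}$ satisfies, for $0<t\le T$,
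\be\label{heat}
\|P_tg\|_{\C^1}\le Ct^{-1/2}\|g\|_\infty,\qquad\|P_tg\|_{\C^{1,1/2}}\le Ct^{-3/4}\|g\|_\infty.
\ee

\subsection{The best response of a player}
Nothing is known a priori about the filtration \eqref{filtration}, so we solve the control problem in an arbitrary one. Conditional expectations of processes are taken in a progressively measurable version.

\begin{Lemma}\label{lem:br}
Let $(\G_t)$ be a filtration, $F$ a bounded measurable process in $\C(\T^d)$, and $\Gamma$ a bounded random variable in $\C^2(\T^d)$. Assume that $W$ is independent of $(\G_T,F,\Gamma)$. There is a unique bounded progressive process $u$ in $\C^1(\T^d)$ such that
\be\label{hjb}
u_t=\E\left[P_{T-t}\Gamma+\int_t^TP_{s-t}\big(F_s-H(\cdot,\nabla u_s)\big)ds\,\Big|\,\G_t\right].
\ee
For a constant $C$ which depends only on $d,\sigma,T,R$,
\be\label{bound}
\|u_t\|_{\C^{1,1/2}}\le C\big(\sup\|\Gamma\|_{\C^2}+\sup\|F\|_\infty+\|H(\cdot,0)\|_\infty\big).
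\ee
For every admissible control,
\be\label{verif}
\E\left[\int_0^T\big(L(X_t,\alpha_t)+F_t(X_t)\big)dt+\Gamma(X_T)\right]=\E u_0(x)+\E\int_0^T\Lambda\big(X_t,\alpha_t,\nabla u_t(X_t)\big)dt.
\ee
\end{Lemma}
\begin{proof}
By \eqref{heat}, the right side of \eqref{hjb} is Lipschitz in $u$, with constant $CRc^{-1/2}$, for the norm $\sup_te^{-c(T-t)}\operatorname{ess\,sup}\|u_t\|_{\C^1}$. Taking $c$ large gives existence, uniqueness and the bound in $\C^1$. The second estimate of \eqref{heat} then gives \eqref{bound}.

Let $g$ be a bounded random element of $\C(\T^d)$, measurable with respect to $(\G_T,F,\Gamma)$. It\^o's formula for $P_{s-t}g(X_t)$ on $[0,s)$, together with \eqref{heat}, yields
$$
\E g(X_s)=\E P_sg(x)+\E\int_0^s\alpha_t\cdot\nabla P_{s-t}g(X_t)dt.
$$
Use this with $g=\Gamma$ and $s=T$, then with $g=F_s-H(\cdot,\nabla u_s)$, integrating in $s$. If $\tilde u_t$ denotes the expression inside the conditional expectation in \eqref{hjb}, we obtain
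$$
\E\left[\Gamma(X_T)+\int_0^T\big(F_s-H(\cdot,\nabla u_s)\big)(X_s)ds\right]=\E\tilde u_0(x)+\E\int_0^T\alpha_t\cdot\nabla\tilde u_t(X_t)dt.
$$
By independence, $u_t$ is also the conditional expectation of $\tilde u_t$ given $\G_t\vee\sigma(W_s,s\le t)$. We may thus replace $\tilde u$ by $u$, and \eqref{verif} follows.
\end{proof}

For a profile, we apply the lemma with $F_t=f(m_t)$ and $\Gamma=U_0(m_T)$. The feedback $-D_pH(\cdot,\nabla u_t)$ is optimal, the value is $\E u_0$, and the last term of \eqref{verif} is the loss of the control $\alpha$. By \eqref{bound}, $u_t$ belongs to a closed ball $\K$ of $\C^{1,1/2}(\T^d)$ which depends neither on the profile nor on the filtration. The set $\K$ is convex and compact in $\C^1(\T^d)$.

\section{The general case}\label{sec:general}
\subsection{Existence of approximate equilibria}
The following result requires only the standing assumptions.

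\begin{Theorem}\label{thm:main}
For every prior $\mu_0$ and every $\eps>0$, the game with observed payments has an $\eps$-equilibrium. Its drift takes finitely many values and is constant in time on each interval of a finite grid. At the start of each interval, the drift is drawn by a public lottery whose odds depend on past payments and past draws.
\end{Theorem}

In particular, the play is determined recursively by $m_0$ and the lotteries. We construct the odds by backward induction. Since the drifts range over a finite set, no continuity of the continuation values is needed. We then show that revealing a lottery has a small effect on the best response, on average over time.

\subsection{Construction of the lotteries}\label{sec:construction}
Fix $\delta>0$ and $n\ge1$, and set $h=T/n$ and $t_k=kh$. Let $v_1,\dots,v_N\in\K$ be a $\delta$-net of $\K$ in $\C^1(\T^d)$, and let $b^j=-D_pH(\cdot,\nabla v_j)$. For $v\in\C^1(\T^d)$, let $\chi(v)$ be the probability vector whose $j$-th entry is proportional to
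$$
\Big(\delta+\min_i\|v-v_i\|_{\C^1}-\|v-v_j\|_{\C^1}\Big)_+.
$$
The map $\chi$ is continuous, and
\be\label{close}
v\in\K\ \text{ and }\ \chi_j(v)>0\quad\Longrightarrow\quad\|v-v_j\|_{\C^1}\le2\delta.
\ee
By Brouwer's theorem, for every $Q=(Q^1,\dots,Q^N)\in\C^1(\T^d)^N$ there is a probability vector $\ell$ such that
\be\label{brouwer}
\ell=\chi\Big(\sum_j\ell_jQ^j\Big).
\ee
The set of such pairs $(Q,\ell)$ is closed and the simplex is compact, so we can fix a Borel selection $Q\mapsto\ell(Q)$.

A word $a=(a_0,\dots,a_{k-1})$ in the letters $1,\dots,N$, of length $k\le n$, prescribes the drift $b^{a_i}$ on $[t_i,t_{i+1})$. Let $(m^a_t)_{t\le t_k}$ be the resulting flow started from $m_0$, and let $\HH^a=\sigma(f(m^a_s),s\le t_k)$. We define bounded, $\HH^a$-measurable random variables $V^a$ in $\C^1(\T^d)$ by backward induction on the length of $a$.

If $a$ has length $n$, set $V^a=\E[U_0(m^a_T)|\HH^a]$. If $a$ has length $k<n$, let $aj$ be the word $a$ followed by the letter $j$. For each realization of $m_0$, solve
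\be\label{step}
w^{aj}_t=P_{t_{k+1}-t}V^{aj}+\int_t^{t_{k+1}}P_{s-t}\big(f(m^{aj}_s)-H(\cdot,\nabla w^{aj}_s)\big)ds,\qquad t\in[t_k,t_{k+1}].
\ee
The contraction argument of Lemma \ref{lem:br} gives a unique solution, which is bounded and $\HH^{aj}$-measurable. Then set
$$
Q^{aj}=\E[w^{aj}_{t_k}|\HH^a],\qquad\ell^a=\ell\big((Q^{aj})_j\big),\qquad V^a=\sum_j\ell^a_jQ^{aj}.
$$
By \eqref{brouwer}, we have $\ell^a=\chi(V^a)$.

We now describe the play. Let $\xi_0,\dots,\xi_{n-1}$ be independent uniform variables on $[0,1)$, independent of $m_0$, and let $\RR_t=\sigma(\xi_k,\,t_k\le t)$. If the word $a$ has been played up to $t_k$, the next letter $\iota_k$ is the $j$ for which
$$
\ell^a_1+\dots+\ell^a_{j-1}\le\xi_k<\ell^a_1+\dots+\ell^a_j.
$$
The drift is $b_t=b^{\iota_k}$ on $[t_k,t_{k+1})$, and $m_t=K^b_tm_0$. The information available just before the $k$-th draw is
$$
\F_k=\sigma\big(\xi_0,\dots,\xi_{k-1},\,f(m_s),\,s\le t_k\big).
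$$

Let $\Omega_a$ be the event that the first $k$ letters form the word $a$. On $\Omega_a$, we have $m=m^a$ up to time $t_k$. Hence $\F_k$ and $\sigma(\xi_0,\dots,\xi_{k-1})\vee\HH^a$ have the same trace on $\Omega_a$. The event $\Omega_{aj}$ is determined by $\Omega_a$, $\ell^a\mathbf 1_{\Omega_a}$ and $\xi_k$. By induction, $\Omega_a$ therefore belongs to both of these $\sigma$-algebras, and $\iota_k$ is $\F_k\vee\sigma(\xi_k)$-measurable. We have thus defined a profile.

\subsection{Estimate of the loss}\label{sec:loss}
\begin{proof}[Proof of Theorem \ref{thm:main}]
For $a$ of length $k$, set $V_k=V^a$ on $\Omega_a$. For $t\in[t_k,t_{k+1})$, set $u_t=w^{aj}_t$ on $\Omega_{aj}$, and let $u_T=V_n$. The variables $w^{aj}$ and $\ell^a$ are functions of $m_0$, hence independent of the lotteries. Computing on each $\Omega_a$, we find
\be\label{mart}
\E[u_{t_k}|\F_k]=\sum_a\mathbf 1_{\Omega_a}\sum_j\ell^a_jQ^{aj}=V_k\quad(k<n),\qquad\E[U_0(m_T)|\F_n]=V_n.
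\ee
Let $\hat\G_t=\F_{k+1}$ for $t\in[t_k,t_{k+1})$, and $\hat\G_T=\F_n$. By \eqref{step}, \eqref{mart} and the tower property, $u$ solves \eqref{hjb} for the filtration $(\hat\G_t)$. Consequently $u_t\in\K$, and $V_k\in\K$ by convexity. Since $\chi_{\iota_k}(V_k)>0$, \eqref{close} gives
\be\label{close2}
\|V_k-v_{\iota_k}\|_{\C^1}\le2\delta.
\ee

Up to null sets, $\G_t\subset\hat\G_t$. Hence \eqref{verif} shows that $J(x,\alpha)\ge\E u_0(x)$ for every admissible control. Applying \eqref{verif} to $b$ as well, and using \eqref{gap} and \eqref{close2}, we obtain
\be\label{loss}
J(x,b)-\inf_\alpha J(x,\alpha)\le4RT\delta+2R\sum_{k<n}\int_{t_k}^{t_{k+1}}\E\|u_t-V_k\|_{\C^1}dt.
\ee
We estimate the last term through the norm $\|\cdot\|_2$ of $L^2(\T^d)$. Since $\K$ is compact in $\C^1$, there is a constant $C_\delta$ such that
\be\label{ehrling}
\|v-v'\|_{\C^1}\le\delta+C_\delta\|v-v'\|_2\qquad\text{for all }v,v'\in\K.
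\ee
Below, $C$ depends neither on $\delta$ nor on $n$.

The function $f(m_s)-H(\cdot,\nabla u_s)$ is bounded by $C$. For $t\in[t_k,t_{k+1})$, equation \eqref{step} thus gives $\|u_{t_k}-P_{t-t_k}u_t\|_\infty\le Ch$. As $u_t$ is uniformly Lipschitz,
\be\label{within}
\|u_t-u_{t_k}\|_2\le C\sqrt h.
\ee
Since $P_h$ is a contraction of $L^2$, equation \eqref{step} also gives $\|u_{t_k}\|_2^2\le\|V_{k+1}\|_2^2+Ch$. By \eqref{mart} and orthogonality,
$$
\E\|u_{t_k}-V_k\|_2^2=\E\|u_{t_k}\|_2^2-\E\|V_k\|_2^2\le\E\|V_{k+1}\|_2^2-\E\|V_k\|_2^2+Ch.
$$
The sum over $k$ telescopes and is at most $C$. The Cauchy--Schwarz inequality yields
\be\label{variation}
h\sum_{k<n}\E\|u_{t_k}-V_k\|_2\le Ch\sqrt n\le C\sqrt h.
\ee
By \eqref{ehrling}, \eqref{within} and \eqref{variation}, the right side of \eqref{loss} is at most $6RT\delta+CC_\delta\sqrt h$. We conclude by choosing first $\delta$ small, and then $n$ large.
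\end{proof}

\subsection{Other signals and private information}\label{sec:private}
The construction does not use the fact that the signal is $f(m_t)$, nor its continuity. We now state it in a wider setting, which allows public observations of the type considered in \citep{wibault}.

Let $\theta$ be an unobserved random variable in a Polish space. It may contain the whole path of an aggregate shock. The costs $f(\theta,t,m)$ and $U_0(\theta,m)$ are bounded Borel maps into $\C(\T^d)$ and $\C^2(\T^d)$. In \eqref{filtration}, the payments are replaced by $S(\theta,s,m_s)$, where $S$ is any Borel map into a Polish space, and the lotteries are independent of $\theta$.

Each player knows her type $z$, which lies in a Polish space $Z$, and starts from $x(z)$, where $x(\cdot)$ is Borel. Given $\theta$, the types are distributed according to $\rho(\theta,z)\nu(dz)$, for a Borel density $\rho$ and a fixed probability measure $\nu$. This is an absolute continuity condition in the manner of \citep{mw}. With $\bar\rho(z)=\E\rho(\theta,z)$, a player of type $z$ evaluates her cost under the posterior $\PP^z=\bar\rho(z)^{-1}\rho(\theta,z)\PP$. A profile is now a measurable family of progressive drifts $b^z$, and
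$$
m_t=\int_ZK^{b^z}_t\delta_{x(z)}\,\rho(\theta,z)\nu(dz).
$$

\begin{Theorem}\label{thm:general}
For every $\eps>0$, there is a profile with finitely many public lotteries and a measurable function $r\ge0$, with $\int r\bar\rho\,d\nu\le\eps$, such that $b^z$ is $r(z)$-optimal under $\PP^z$ for $\bar\rho\nu$-almost every $z$.
\end{Theorem}
\begin{proof}
Fix $\eta>0$. By martingale convergence, there is a finite Borel partition $Z_1,\dots,Z_I$ such that the $\nu$-averages $\rho^i(\theta)$ of $\rho(\theta,\cdot)$ over $Z_i$ satisfy
$$
\sum_i\int_{Z_i}\E|\rho(\theta,z)-\rho^i(\theta)|\,\nu(dz)\le\eta.
$$
Discard the cells which are $\bar\rho\nu$-null, and let $\PP^i=\rho^i\PP/\E\rho^i$. All the types in a cell will use the same drift.

We run the construction of Section \ref{sec:construction} with the following changes. A letter is a tuple $j=(j_1,\dots,j_I)$, and it prescribes the drift $b^{j_i}$ to the cell $Z_i$. The $\sigma$-algebras $\HH^a$ and $\F_k$ are defined with the signal in place of the payments. The variables $V^a,w^{aj},Q^{aj}$ have $I$ components. The $i$-th one is computed with bounded versions of the conditional expectations under $\PP^i$, and with the source term $\E^i[f(\theta,s,m^{aj}_s)|\HH^{aj}]$ in \eqref{step}. Finally, $\chi_j(v^1,\dots,v^I)=\prod_i\chi_{j_i}(v^i)$.

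Under each $\PP^i$, the lotteries are uniform and independent of $\theta$. Thus the $i$-th component satisfies \eqref{mart}, solves \eqref{hjb} for $(\hat\G_t)$, and satisfies \eqref{close2}, all under $\PP^i$. By Section \ref{sec:loss}, we can choose $\delta$ and $n$ so that, for each $i$, the drift of $Z_i$ is $\eta$-optimal under $\PP^i$ from every starting point.

Let $z\in Z_i$. By Lemma \ref{lem:br}, there is an optimal feedback under $\PP^z$ of the form $-D_pH(\cdot,\nabla u)$, and we choose a version with $u\in\K$ everywhere. Let $D$ be the realized cost of $b^z$ minus that of this feedback. Along both controls, $L=p\cdot D_pH-H$ with $p$ bounded. Hence $|D|\le C$, for a constant independent of $z$ and $\eta$, and
$$
\bar\rho(z)\E^zD=\E[\rho(\theta,z)D]\le\eta\,\E\rho^i+C\,\E|\rho(\theta,z)-\rho^i(\theta)|.
$$
Define $\bar\rho(z)r(z)$ as the right side. Its integral against $\nu$ is at most $(1+C)\eta$.
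\end{proof}

\begin{Rem}
Suppose that $m_0$ has a density almost surely. Take $\theta=m_0$, let $z$ be the initial position, and let $\rho(m_0,\cdot)$ be that density. Theorem \ref{thm:general} then covers players who also apply Bayes' rule to their own position.
\end{Rem}

\section{The monotone case}\label{sec:monotone}
We return to the game of Section \ref{sec:model}. The uniqueness argument of \citep{ll} uses the strategy of one equilibrium as a deviation in another. Here the two filtrations may differ, so this deviation need not be admissible. The next result shows that monotonicity gives neither existence nor uniqueness.

\begin{Theorem}\label{thm:counter}
Let $d=\sigma=T=1$ and $H(p)=\sqrt{1+p^2}-1$. Each of the following occurs for a prior $\mu_0\in\mathcal A$ with two atoms, and for strictly monotone costs $f,U_0$ which are smooth functions of $x$ and of two smooth moments of $m$.
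\begin{enumerate}
\item[(i)] $U_0=0$ and there is no equilibrium, with or without lotteries.
\item[(ii)] For some $\eps>0$, there is no pure $\eps$-equilibrium.
\item[(iii)] $f$ and $U_0$ are linear in $m$ and analytic in $x$, and there are two pure equilibria with different values.
\end{enumerate}
\end{Theorem}

\subsection{Expansion for small costs}
We identify a measure with its density with respect to $dx/2\pi$, and we set
$$
A(m)=2\langle\sin x,m\rangle,\qquad B(m)=2\langle\cos2x,m\rangle.
$$
We fix a smooth non-decreasing function $g:\R\to\R$ which vanishes exactly on $(-\infty,0]$. Each cost below is the sum of a fixed function and of terms $G(\langle\psi,m\rangle)\psi$ with $G$ non-decreasing. It is therefore strictly monotone.

All the costs are of order $\lambda$, where $\lambda>0$ is small. The constants in $O(\cdot)$ are deterministic and depend neither on time nor on the profile. Remainders in expansions of $u$ are measured in $\C^1$. As $H(0)=0$, \eqref{bound} gives $u_t=O(\lambda)$, and \eqref{hjb} becomes
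\be\label{uexp}
u_t=\E\left[P_{1-t}U_0(m_1)+\int_t^1P_{s-t}\Big(f(m_s)-\tfrac12|\partial_xu_s|^2\Big)ds\,\Big|\,\G_t\right]+O(\lambda^4).
\ee

\begin{Lemma}\label{lem:moments}
Fix a prior with two atoms, and consider an equilibrium or a pure $\lambda^6$-equilibrium. For each smooth $\psi$, almost surely and for almost every $t$,
\be\label{moment}
\frac{d}{dt}\langle\psi,m_t\rangle=\langle\psi''-\psi'\partial_xu_t,m_t\rangle+e_t,\qquad\int_0^1|e_t|dt=O(\lambda^3).
\ee
For an equilibrium, $e_t=O(\lambda^3)$. In both cases, for each trigonometric polynomial $\psi$,
\be\label{zeroth}
\langle\psi,m_t\rangle=\langle P_t\psi,m_0\rangle+O(\lambda).
\ee
\end{Lemma}
\begin{proof}
Here $L(a)=1-\sqrt{1-a^2}$ on $[-1,1]$. Since $L''\ge1$, we have $\Lambda(a,p)\ge\frac12|a+H'(p)|^2$. In an $\eps$-equilibrium, integrate \eqref{verif} in $x$ against each of the two atoms of the prior, and add the results. This gives
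$$
\E\int_0^1\big\langle|b_t+H'(\partial_xu_t)|^2,m_t\big\rangle dt\le4\eps.
$$
The derivative of $\langle\psi,m_t\rangle$ is $\langle\psi''+b_t\psi',m_t\rangle$, and $H'(p)=p+O(|p|^3)$. The claims on $e_t$ follow when $\eps=0$. A pure profile has two outcomes, of fixed positive probabilities, so the Cauchy--Schwarz inequality gives \eqref{moment} when $\eps=\lambda^6$. To obtain \eqref{zeroth}, integrate \eqref{moment} for each Fourier mode.
\end{proof}

In particular, up to errors of the type $e_t$, the moments $A_t=A(m_t)$ and $B_t=B(m_t)$ satisfy
\be\label{AB}
\dot A_t+A_t=-2\langle\partial_xu_t\cos x,m_t\rangle,\qquad\dot B_t+4B_t=4\langle\partial_xu_t\sin2x,m_t\rangle.
\ee
We shall also use that, for $m=1+a\sin x+c\cos2x$,
\be\label{trig}
\langle\cos x\sin2x,m\rangle=\frac a4,\qquad\langle\sin^22x,m\rangle=\frac12.
\ee

\subsection{A game without equilibrium}
In this example, uninformed players push the population across a threshold which reveals the state. Informed players keep it below that threshold.

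\begin{proof}[Proof of Theorem \ref{thm:counter} (i)]
Let $\gamma=\int_0^1e^{-s}g(\frac18-\frac14e^{-s})ds$. The integrand vanishes exactly for $s\le\ln2$, so $\gamma>0$. Take $U_0=0$ and
$$
f(m)=f_0-\lambda g\big(\tfrac18-A(m)\big)\sin x+\lambda^2g\big(B(m)-\lambda^2\big)\cos2x,\qquad f_0=-\frac{\lambda\gamma}{8}\cos2x.
$$
The prior is $\frac14\delta_{m^1}+\frac34\delta_{m^2}$, where
$$
m^1=1+\tfrac14\sin x,\qquad m^2=1+\tfrac12\sin x-\tfrac14\cos2x.
$$
It belongs to $\mathcal A$, because $f(m^1)=f(m^2)=f_0$. Let $\lambda$ be small, and suppose that there is an equilibrium. Set $E=\{m_0=m^1\}$ and $\pi_t=\PP(E|\G_t)$.

We first use \eqref{zeroth}. Outside $E$, we have $A_t>\frac18$ and $B_t<0$ on $[0,1]$, so that $f(m_t)=f_0$. On $E$, we have $A_t>\frac18$ for $t\le\frac12$, and for all $t$
$$
f(m_t)=f_0-\lambda g\big(\tfrac18-\tfrac14e^{-t}\big)\sin x+O(\lambda^2).
$$
By \eqref{uexp}, for $t\le\frac12$,
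$$
u_t=-\lambda\gamma\pi_te^t\sin x-\frac{\lambda\gamma}{32}\big(1-e^{-4(1-t)}\big)\cos2x+O(\lambda^2).
$$
Insert this in \eqref{AB}, and use \eqref{zeroth} and \eqref{trig}. On $E$, for almost every $t\le\frac12$,
\be\label{keyB}
\dot B_t+4B_t=\frac{\lambda\gamma}{8}\Big(1-e^{-4(1-t)}-2\pi_t\Big)+O(\lambda^2),\qquad B_0=0.
\ee

For $t\le\frac12$, the event $\{B_t>\lambda^2\}$ coincides with $\{f(m_t)\ne f_0\}$. It belongs to $\G_t$ and is contained in $E$, so $\pi_t=1$ on it. By \eqref{keyB}, $\dot B_t<0$ at almost every time $t\le\frac12$ at which $B_t>\lambda^2$. Since $B$ is absolutely continuous, it follows that $B_t\le\lambda^2$ on $[0,\frac12]$.

Hence $f(m_t)=f_0$ on $[0,\frac12]$ almost surely. On this interval, $\G_t$ is then independent of $m_0$, and $\pi_t=\frac14$. As $\frac12-e^{-2}>0$, equation \eqref{keyB} gives $B_{1/2}\ge c\lambda$ on $E$, for some $c>0$. This contradicts $B_{1/2}\le\lambda^2$.
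\end{proof}

\subsection{A game in which lotteries are needed}
In the second example, the population comes close to a threshold at time $\ln2$. It crosses the threshold if the players expect to learn nothing. It stays below if they expect to learn the state around that time.

\begin{proof}[Proof of Theorem \ref{thm:counter} (ii)]
Let $Z(m)=\frac12A(m)-B(m)-\frac1{16}$, and take
$$
f(m)=\lambda^3g\big(Z(m)+\lambda^{5/2}\big)(\sin x-2\cos2x),\qquad U_0(m)=\lambda A(m)\sin x.
$$
The prior gives weight $\frac12$ to each of the measures $m^\pm=1\pm\frac13\sin x+\frac13\cos2x$. Along the heat flow started from $m^\pm$, the value of $Z$ is
$$
z^\pm(t)=\tfrac13\big(\pm\tfrac12e^{-t}-e^{-4t}\big)-\tfrac1{16}.
$$
We have $z^-\le-\frac1{16}$. We also have $z^+\le0$, with equality only at $t=\ln2$. In particular $f(m^\pm)=0$ for small $\lambda$, and the prior belongs to $\mathcal A$.

Suppose that there is a pure $\lambda^6$-equilibrium, with flows $m^\pm_t$. Let $[0,\tau]$ be the largest initial interval on which $f(m^+_t)=f(m^-_t)$. Then $\G_t$ is trivial for $t\le\tau$, and it reveals the state for $t>\tau$. With $q(t)=\frac13e^{t-2}$, \eqref{uexp} and \eqref{zeroth} give
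\be\label{first}
u^\pm_t=\pm\lambda q(t)\mathbf 1_{\{t>\tau\}}\sin x+O(\lambda^2).
\ee
By \eqref{zeroth}, $\langle\cos^2x,m^+_t-m^-_t\rangle=O(\lambda)$. When we add the equations \eqref{AB} for $A(m^+_t)$ and $A(m^-_t)$, the terms of order $\lambda$ therefore cancel. Thus $A(m^+_1)+A(m^-_1)=O(\lambda^2)$, and $\E U_0(m_1)=O(\lambda^3)$.

We can now insert \eqref{first} in \eqref{uexp}. For $t\le\tau$,
$$
u_t=-\frac{\lambda^2}{2}\int_\tau^1q(s)^2P_{s-t}(\cos^2x)\,ds+O(\lambda^3),
$$
and hence
$$
\partial_xu_t=\frac{\lambda^2}{2}I(\tau)e^{4t}\sin2x+O(\lambda^3),\qquad I(\tau)=\int_\tau^1e^{-4s}q(s)^2ds.
$$
We use \eqref{AB}, \eqref{zeroth} and \eqref{trig} in the state $+$. On $[0,\tau]$, up to errors of order $\lambda^3$ in $L^1(dt)$,
$$
\dot A_t+A_t=-\frac{\lambda^2}{12}I(\tau)e^{3t},\qquad\dot B_t+4B_t=\lambda^2I(\tau)e^{4t}.
$$
Both terms lower $Z$. More precisely, for $t\le\tau$,
\be\label{keyZ}
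Z(m^+_t)=z^+(t)-\lambda^2I(\tau)k(t)+O(\lambda^3),\qquad k(t)=\int_0^t\Big(\frac{e^{4s-t}}{24}+e^{8s-4t}\Big)ds.
\ee

If $\tau=1$, then $I(\tau)=0$ and $Z(m^+_{\ln2})=O(\lambda^3)>-\lambda^{5/2}$. Hence $f(m^+_{\ln2})\ne0=f(m^-_{\ln2})$, which contradicts $\tau=1$.

Suppose that $\tau<1$. The functions $z^+$ and $-Ik$ are continuous and non-positive on $[0,1]$, and they have no common zero. Thus $z^+-Ik\le-c$ for some $c>0$. By \eqref{keyZ},
$$
Z(m^+_\tau)\le-c\lambda^2+O(\lambda^3)<-\lambda^{5/2}.
$$
By \eqref{zeroth}, we also have $Z(m^-_\tau)<-\lambda^{5/2}$. Both payments therefore vanish in a neighborhood of $\tau$, which contradicts the maximality of $\tau$.
\end{proof}

\begin{Rem}
The two proofs above tolerate additional errors of order $\lambda^3$. Their conclusions persist for all priors with two atoms whose weights and atoms are within $\lambda^3$ of those chosen, the atoms being compared in the $1$-Wasserstein distance.
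\end{Rem}

\subsection{A game with two values}\label{sec:two}
\begin{proof}[Proof of Theorem \ref{thm:counter} (iii)]
Let $\phi=\sum_{k\ge1}2^{-k}\cos kx$, and take
$$
f(m)=\lambda^2\langle\phi,m\rangle\phi,\qquad U_0(m)=\lambda A(m)\sin x.
$$
The prior is $\frac23\delta_{m^1}+\frac13\delta_{m^2}$, where $m^i=1+a_i\sin x$, $a_1=\frac14$ and $a_2=-\frac12$.

For $b=0$, the payments vanish identically, the filtration is trivial, and $\E U_0(m_1)=0$. Thus $u=0$ solves \eqref{hjb}, and $b=0$ is an equilibrium with value $0$.

Now let $(u^i_t,m^i_t)$ solve the classical MFG system \eqref{mfg} below, with initial condition $m^i$. Use the drift $-H'(\partial_xu^i)$ in the state $i$. The expansions above apply to these solutions, and they give $u^i_0=\lambda a_ie^{-2}\sin x+O(\lambda^2)$. We have $\langle\phi'',m^i\rangle=0$ and $\langle\phi'\cos x,m^i\rangle=-a_i/8$, so that
$$
\frac{d}{dt}\Big|_{t=0}\langle\phi,m^i_t\rangle=\frac{\lambda a_i^2}{8e^2}+O(\lambda^2).
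$$
The two payments thus differ at all small positive times, and $\G_t$ reveals the state for every $t>0$. This defines a pure profile, which is an equilibrium by Lemma \ref{lem:br}. Since $f$ and $U_0$ have mean zero in $x$, the mean of its value is $-\E\int_0^1\langle H(\partial_xu_t),1\rangle dt<0$.
\end{proof}

\section{The case of revealing payments}\label{sec:reveal}
We finally give two situations in which the payments immediately tell the players all they need to know. In the first one, they learn the future costs. In the second one, they learn the distribution itself.

\subsection{Analytic data}
We write the classical MFG system in the form
\be\label{mfg}
\begin{aligned}
u_t&=P_{T-t}U_0(m_T)+\int_t^TP_{s-t}\big(f(m_s)-H(\cdot,\nabla u_s)\big)ds,\\
m_t&=P_tm_0+\int_0^t\operatorname{div}P_{t-s}\big(D_pH(\cdot,\nabla u_s)m_s\big)ds.
\end{aligned}
\ee
It has a solution for every $m_0\in\mptd$; see \citep{ll}, or the existence theorem for the blind game in \citep{bertucci} with a Dirac prior. Let $\mathcal S\subset\C([0,T];\C^1(\T^d)\times\mptd)$ be the set of all its solutions, for all initial conditions. This set is closed. It is also equicontinuous, by \eqref{bound}, the argument for \eqref{within} and the bound on the drift. As $u$ takes values in $\K$, the set $\mathcal S$ is compact. Hence there is a Borel map $m_0\mapsto(u^{m_0},m^{m_0})\in\mathcal S$ which selects a solution for each initial condition.

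We say that the data are analytic if the following holds.
\begin{itemize}
\item For every $r>0$, there is $\eta>0$ such that $H$ has a continuous extension to $\T^d\times\{|\operatorname{Re}p|<r,\ |\operatorname{Im}p|<\eta\}$ which is holomorphic in $p$.
\item Near each $m\in\mptd$, the map $f$ extends to a bounded holomorphic map from a ball of complex measures, for the total variation norm, to $\C(\T^d;\mathbb C)$.
\end{itemize}
The second condition holds for $f(m)(x)=F(x,\langle\phi_1,m\rangle,\dots,\langle\phi_k,m\rangle)$, with $F$ real analytic and the $\phi_i$ continuous.

\begin{Prop}\label{prop:analytic}
If the data are analytic and $(u,m)\in\mathcal S$, then $t\mapsto f(m_t)\in\C(\T^d)$ is real analytic on $(0,T)$.
\end{Prop}
\begin{proof}
Let $\mathcal E=\C(\T^d;\mathbb C^d)\times L^1(\T^d;\mathbb C)$. By \eqref{mfg}, the path $y_t=(\nabla u_t,m_t)$ is continuous from $(0,T)$ to $\mathcal E$. Fix $t_0\in(0,T)$. There is a closed ball $\mathcal B\subset\mathcal E$, centered at $y_{t_0}$, near which the maps
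$$
N_1(v,n)=f(n)-H(\cdot,v)\in\C(\T^d;\mathbb C),\qquad N_2(v,n)=D_pH(\cdot,v)n\in L^1(\T^d;\mathbb C^d)
$$
are holomorphic, bounded and Lipschitz.

For a small $\eta>0$, let $s_\pm=t_0\pm\eta$. For complex $z$ with $|z|<\frac12$, we deform the interval $[s_-,s_+]$ by
$$
\vartheta_z(s)=s+z\big(\eta-|s-t_0|\big).
$$
This deformation fixes both endpoints, as the forward-backward structure requires. For $r>s$, the number $\zeta=\vartheta_z(r)-\vartheta_z(s)$ satisfies $|\arg\zeta|\le\pi/6$ and $\frac12(r-s)\le|\zeta|\le\frac32(r-s)$. In this sector, on both $\C(\T^d)$ and $L^1(\T^d)$, the operator $P_\zeta$ is bounded, holomorphic in $\zeta\neq0$ and strongly continuous at $0$. Moreover, $\nabla P_\zeta$ has norm at most $C|\zeta|^{-1/2}$.

For $Y\in\C([s_-,s_+];\mathcal B)$, let $\Phi_zY(s)\in\mathcal E$ be the pair with components
$$
\begin{aligned}
&P_{s_+-\vartheta_z(s)}\nabla u_{s_+}+\int_s^{s_+}\nabla P_{\vartheta_z(r)-\vartheta_z(s)}N_1(Y(r))\,\vartheta_z'(r)dr,\\
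&P_{\vartheta_z(s)-s_-}m_{s_-}+\int_{s_-}^s\operatorname{div}P_{\vartheta_z(s)-\vartheta_z(r)}N_2(Y(r))\,\vartheta_z'(r)dr.
\end{aligned}
$$
As $\eta\to0$, the pair formed by the first terms tends to $y_{t_0}$, uniformly in $(z,s)$. The integral terms have size and Lipschitz constant at most $C\sqrt\eta$. For small $\eta$, the map $\Phi_z$ is thus a contraction of $\C([s_-,s_+];\mathcal B)$, uniformly in $z$. Its iterates, started from the constant $y_{t_0}$, are jointly continuous in $(z,s)$ and holomorphic in $z$. The same is then true of its fixed point $Y_z(s)$.

We may assume that $y_t\in\mathcal B$ on $[s_-,s_+]$. For real $z$, a change of variables in \eqref{mfg} shows that $y\circ\vartheta_z$ is a fixed point of $\Phi_z$. Hence $y_{t_0+\eta z}=Y_z(t_0)$, so $y$ extends holomorphically near $t_0$. Composing with $f$ concludes the proof.
\end{proof}

\begin{Theorem}\label{thm:analytic}
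Assume that the data are analytic, and that $f(m)=f(m')$ implies $U_0(m)=U_0(m')$. For every prior $\mu_0$, the drift $b_t=-D_pH(\cdot,\nabla u^{m_0}_t)$, $t>0$, is a pure equilibrium of the game with observed payments. Its value is
$$
x\mapsto\int_{\mptd}u^m_0(x)\,\mu_0(dm).
$$
\end{Theorem}
\begin{proof}
The set $\mathcal Y$ of the paths $(f(m_s))_{s\in[0,T]}$, for $(u,m)\in\mathcal S$, is compact. Fix $t>0$. By Proposition \ref{prop:analytic}, restriction to $[0,t]$ is injective on $\mathcal Y$, so it has a continuous inverse on its image. The drift $b$ generates the flow $m^{m_0}$. The whole path of payments is therefore $\G_t$-measurable.

Since $\mptd$ is compact, the assumption on $U_0$ implies that $U_0(m)$ is a continuous function of $f(m)$. By the first equation of \eqref{mfg}, $u^{m_0}$ is then a continuous function of the path of payments. Thus $u^{m_0}$ is $\G_t$-measurable for every $t>0$, and $b$ defines a pure profile. For $t>0$, the conditional expectation in \eqref{hjb} has no effect, and $u^{m_0}$ is its solution. We conclude with \eqref{verif}.
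\end{proof}

\begin{Rem}
In this equilibrium, a player continues the observed payments analytically and solves her control problem. She does not need to know the prior, and she may never learn $m_0$. When \eqref{mfg} has a unique solution for each $m_0$, the value is the $\mu_0$-average of the value with complete information. By Theorem \ref{thm:counter} (i), analyticity cannot be replaced by smoothness.
\end{Rem}

\subsection{The effect of a common noise}
We add the term $\sqrt{2\beta}\,dW^0_t$ to \eqref{sde}, with $\beta>0$. Here $W^0$ is a $d$-dimensional Brownian motion in an ambient filtration, for which $m_0$ is known at time $0$ and which contains $(\RR_t)$. As usual, $W^0$ is public, so it is adapted to $(\RR_t)$. For a bounded drift $b$, progressive in the ambient filtration, the distribution of players satisfies
\be\label{sfp}
d\langle\psi,m_t\rangle=\langle(\sigma+\beta)\Delta\psi+b_t\cdot\nabla\psi,m_t\rangle dt+\sqrt{2\beta}\,\langle\nabla\psi,m_t\rangle\cdot dW^0_t
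\ee
for every smooth $\psi$. Profiles and equilibria are defined as before. The game with complete information is obtained by replacing $f(m_s)$ with $m_s$ in \eqref{filtration}.

Let $\mathcal D$ be the set of functions $\phi\in\C^\infty(\T^d)$ such that $1$, $\phi$ and all the partial derivatives of $\phi$ span a dense subspace of $\C(\T^d)$.

\begin{Prop}
The set $\mathcal D$ contains every real analytic $\phi$ such that $\hat\phi(k)\ne0$ for all $k\ne0$. It is a dense $G_\delta$ subset of $\C^\infty(\T^d)$.
\end{Prop}
\begin{proof}
Let $\phi$ be such a function, and let $\nu$ be a signed measure which annihilates the span. The analytic function $z\mapsto\int\phi(x+z)\nu(dx)$ has a zero Taylor series at $0$, so it vanishes. Hence $\hat\nu(k)=0$ for $k\ne0$. As $\nu$ also has zero mass, $\nu=0$, and $\phi\in\mathcal D$.

Such functions are dense, because one can add a suitable small multiple of one of them to any trigonometric polynomial. Finally, for $\psi\in\C(\T^d)$ and $l\ge1$, the set of $\phi$ whose span is at distance less than $1/l$ from $\psi$ is open. The set $\mathcal D$ is the intersection of these sets, over $l$ and over a dense sequence of functions $\psi$.
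\end{proof}

\begin{Theorem}\label{thm:noise}
Let $\beta>0$. Assume that, for some $\phi\in\mathcal D$, the equality $f(m)=f(m')$ implies $\langle\phi,m\rangle=\langle\phi,m'\rangle$. For every prior, every drift as above and every $t>0$, up to null sets,
$$
\G_t=\RR_t\vee\sigma(m_s,\,s\le t).
$$
Consequently, for every $\eps\ge0$, the game with observed payments and the game with complete information have the same $\eps$-equilibria, with the same values.
\end{Theorem}
\begin{proof}
Fix $t>0$. Let $\mathcal V$ be the vector space of smooth functions $\psi$ for which the path $(\langle\psi,m_s\rangle)_{s\le t}$ is $\G_t$-measurable. It contains $1$. It also contains $\phi$, since by compactness $\langle\phi,m\rangle$ is a continuous function of $f(m)$.

Let $\psi\in\mathcal V$. By \eqref{sfp}, the quadratic covariation of $\langle\psi,m\rangle$ with the $i$-th component of $W^0$ is
$$
s\mapsto\sqrt{2\beta}\int_0^s\langle\partial_i\psi,m_r\rangle dr,
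$$
whatever the drift. For $s\le t$, it is a limit in probability of $\G_t$-measurable sums, so it is $\G_t$-measurable. The integrand is continuous, and differentiating in $s$ shows that $\partial_i\psi\in\mathcal V$.

Thus $\mathcal V$ contains all the derivatives of $\phi$, and it is dense in $\C(\T^d)$. It follows that $(m_s)_{s\le t}$ is $\G_t$-measurable. The other inclusion is clear. Up to their values at $t=0$, the two games therefore have the same profiles and the same admissible controls.
\end{proof}

\begin{Rem}
A player does not need to see $W^0$ in order to learn $m$. The covariation of $\langle\psi,m\rangle$ with her own state is $2\beta\int_0^s\langle\nabla\psi,m_r\rangle dr$. The same proof shows that her own trajectory and the payments suffice.
\end{Rem}

For monotone and sufficiently smooth data, the game with common noise and complete information has a unique equilibrium, described by the master equation on $\mptd$ \citep{cdll}; see also \citep{cdl}. By Theorem \ref{thm:noise}, this theory applies unchanged to players who observe a single generic price. For instance, the function $\phi$ of Section \ref{sec:two} belongs to $\mathcal D$. In that game, any common noise removes the equilibrium in which nothing is learned.

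\subsection{Comments and future perspectives}
Our results concern the equilibria of the game. We make no claim about monotone solutions of the formal master equation of \citep{bertucci}. Theorem \ref{thm:counter} (i) shows, however, that no function on $\mathcal A$ can in general be an equilibrium value at every belief.

What does exist at every belief is a set of values. Since $\K$ is compact, Theorem \ref{thm:main} implies that the limits of values of $\eps$-equilibria, as $\eps\to0$, form a non-empty compact subset of $\C^1(\T^d)$. By Theorem \ref{thm:counter} (iii), this set may have several elements. We do not know how to characterize it by an equation on beliefs, nor which of its elements are selected by a vanishing noise in the observation. We also leave open whether the equilibrium of Theorem \ref{thm:analytic} is the only one when the costs are monotone.

\end{document}
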